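\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bK}{\breve{K}}
\newcommand{\kk}{\overline{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dw}{\dot{w}}
\newcommand{\dX}{\dot{X}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title[Semi-infinite Deligne--Lusztig varieties]{On the semi-infinite Deligne--Lusztig varieties for quasi-split groups}
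\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any quasi-split reductive group over a non-archimedean local field. For every twisted Coxeter element $w$ and every $b$, basic or not, we identify the semi-infinite Deligne--Lusztig variety $\dX_{\dw}(b)$, as a perfect scheme, with an inverse limit of affine Deligne--Lusztig varieties of higher level. Such a comparison was known for $\GL_n$ (Chan--Ivanov) and $\GSp_{2n}$ (Takamatsu), with $b$ basic. The Coxeter hypothesis turns out to be necessary whenever $b$ is basic or $w$ has full support, and we give a substitute for the other elliptic elements of minimal length. We deduce the representability conjecture of Chan and Ivanov for all $b$. For basic $b$, we show that at every level the components are products of a classical Coxeter variety and an affine space.
\end{abstract}

\maketitle

\section{Introduction}

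The varieties of Deligne and Lusztig \cite{DL76} have two analogues for a reductive group $G$ over a non-archimedean local field $K$. Let $\bK$ be the completed maximal unramified extension of $K$, with Frobenius $\sigma$. The first analogue is the semi-infinite Deligne--Lusztig variety
\[
\dX_{\dw}(b)=\{g\in G(\bK)/U(\bK)\mid g^{-1}b\sigma(g)\in U(\bK)\dw U(\bK)\},
\]
from which Lusztig \cite{Lus79} proposed to construct supercuspidal representations. Here $U$ is the unipotent radical of a Borel subgroup, $b\in G(\bK)$, and $\dw$ lifts an element $w$ of the Weyl group. The second is the affine Deligne--Lusztig variety $\dX^m_x(b)$ of \cite{Rap05}, \cite{CI21}, in which $U(\bK)$ is replaced by the $m$-th congruence subgroup of an Iwahori subgroup. The first is a priori only a set, or a sheaf \cite{Iva23a}, whereas the second is a finite-dimensional scheme.

For $\GL_n$, with $w$ Coxeter and $b$ basic, Chan and Ivanov \cite{CI21} showed that the first is an inverse limit of the second. Takamatsu \cite{Tak23} proved the same for $\GSp_{2n}$, as an equivariant bijection of sets. Both proofs parametrize the two sides by vectors in an isocrystal and rest on matrix calculations. Ivanov \cite[\S1.2]{Iva23b} expected the comparison to extend to other groups. Each side has been studied in general on its own. For unramified $G$ and basic $b$, the Coxeter space $\dX_{\dw}(b)$ is a disjoint union of parahoric Deligne--Lusztig schemes (\cite{Iva23b}, \cite{Nie23}, \cite{IN24}). Affine Deligne--Lusztig varieties of Coxeter type are described at Iwahori level in \cite{HNY24}, \cite{SSY23}, \cite{NSY25}. To our knowledge, the two sides have not been compared in any further case.

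We treat all quasi-split groups, with no condition on $K$ or on ramification. Inner forms enter through the $\sigma$-centralizer $J_b$ of $b$. In outline, the results are as follows.
\begin{enumerate}
\item The comparison holds for all Coxeter elements and all $b$, as an isomorphism of perfect schemes.
\item It fails for every other element of full support, whichever inverse system one takes.
\item For basic $b$, the terms of the inverse system have a product structure at all levels.
\end{enumerate}

We now state them more precisely. Coxeter elements are understood in the $\sigma$-twisted sense, and all schemes are perfect. For such a $w$, choose a cocharacter $\mu$ for which $\lambda=\sigma\mu-w^{-1}\mu$ is regular dominant, and put $w_r=\dw\varpi^{-r\lambda}$, where $\varpi$ is a uniformizer.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro1}
Let $w$ be a Coxeter element and let $b\in G(\bK)$ be arbitrary. There are an explicit integer $c$ and a $J_b(K)\times T_w(K)$-equivariant isomorphism of schemes
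\[
\dX_{\dw}(b)\simeq\varprojlim_{r\ge m+c}\dX^m_{w_r}(b).
\]
Each transition map is a composite of $\Ga$-torsors and finite \'etale torsors.
\end{theorem}

Theorem \ref{thm:main} also allows suitable singular $\lambda$. For $\GSp_{2n}$ it gives the varieties of \cite{Tak23} and exactly the range of $(r,m)$ found there (Remark \ref{rem:gsp}). It implies the conjecture of Chan and Ivanov \cite[Conjecture 1.1]{Iva23a} that the $p$-adic Deligne--Lusztig space $X_w(b)$ is a scheme for Coxeter $w$ (Corollary \ref{cor:scheme}). The papers cited above prove that conjecture for basic $b$.

One would like to remove the hypothesis on $w$, but this is impossible.

\begin{theorem}[see Theorem \ref{thm:converse}]\label{thm:intro2}
Suppose that the set $\dX_{\dw}(b)$ is non-empty, and that $b$ is basic or $w$ has full support. Then the sheaf $\dX_{\dw}(b)$ is $J_b(K)$-equivariantly isomorphic to an inverse limit of affine Deligne--Lusztig varieties of higher level if and only if $w$ is a Coxeter element.
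\end{theorem}

We do not classify the remaining case, where $b$ is not basic and $w$ lies in a proper $\sigma$-stable standard parabolic subgroup. For every elliptic $w$ of minimal length, we show that $\dX_{\dw}(b)$ is still an increasing union of inverse limits of closed subschemes of the $\dX^m_{w_r}(b)$ (Theorem \ref{thm:main}(2)).

The third result concerns the quotient $X^m_{w_r}(b)$ of $\dX^m_{w_r}(b)$ by the torus action.

\begin{theorem}[see Theorem \ref{thm:product}]\label{thm:intro3}
In the situation of Theorem \ref{thm:intro1}, let $b$ be basic. For all $m\ge0$ and $r\ge m+c$, each connected component of $X^m_{w_r}(b)$ is isomorphic to $X_{\ov w}\times\A^d$, where $X_{\ov w}$ is a classical Deligne--Lusztig variety of Coxeter type and $d$ is explicit.
\end{theorem}

For $\GL_n$ see \cite{CI21}. For $m=0$ see \cite{Tak23} and, in general, \cite{HNY24}, \cite{NSY25}. The case $m>0$ was left open for $\GSp_{2n}$ in \cite{Tak23}.

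Our method is to attach a space $X(H)$ to a subgroup $H$ of the loop group, so that both kinds of varieties are special cases, and to shrink $H$ by one root at a time. We orient the orbits of $\dw\sigma$ on the roots. If the root sets are closed under this orientation, then removing a source gives a $\Ga$-torsor, removing a sink gives a closed immersion, and removing any other real root changes nothing. In this way both sides are related to Steinberg's cross-section. For Coxeter $w$, a $\sigma$-conjugacy class meets the cross-section in a bounded set, and this forces the closed immersions to be isomorphisms.

Several ingredients have precedents. Removing a root is a positive-depth relative of the reduction method of \cite{DL76}, and root-by-root arguments along Frobenius orbits occur in \cite{GHKR10} and \cite{IN24}. Proposition \ref{prop:slice} is a loop form of the cross-section theorem of Steinberg \cite{Ste65} and He--Lusztig \cite{HL12}; see also \cite{Mal21}, \cite{Iva23b}, \cite{IN24}, \cite{NTY24}. Our proof of it follows a path through the chambers, in the spirit of \cite{HN12}. The boundedness statement, Proposition \ref{prop:bound}, is due to Nie \cite[Theorem 0.1]{Nie23} for unramified groups. We give a proof in the building which also covers ramified groups.

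Section \ref{sec:statement} fixes notation and states the comparison theorem, and Section \ref{sec:proof} proves it. Section \ref{sec:components} contains Theorem \ref{thm:intro3} and the application to $X_w(b)$. Section \ref{sec:converse} deals with non-Coxeter elements.

\section{Statement of the comparison theorem}\label{sec:statement}

\subsection{Basic notation}
Let $K,\bK,\sigma$ be as above, let $\varpi\in K$ be a uniformizer, and let $\kk$ be the residue field of $\bK$. Let $G$ be a quasi-split connected reductive group over $K$ and $B=TU$ a Borel subgroup, with $T$ and $B$ defined over $K$. Let $S\subset T$ be the maximal $\bK$-split subtorus and $N$ its normalizer. We write $W=N(\bK)/T(\bK)$, and $\Phi=\Phi^+\sqcup\Phi^-$ for the root system of $S$, which may be non-reduced. For a closed subset $\Gamma$ of a positive system, $U_\Gamma$ is the group generated by the root groups $U_\alpha$, $\alpha\in\Gamma$.

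Let $V$ be the real span of the coroots, with an inner product invariant under $W$ and $\sigma$. Cocharacters of $S$ are mapped to $V$ by projecting along the center. The apartment $\cA$ of $S$ in the reduced building over $\bK$ is an affine space under $V$, and $\varpi^\mu$ translates it by $-\mu$.

An element $w\in W$ has \emph{full support} if each $\sigma$-orbit of simple reflections contributes a letter to a reduced expression of $w$. It is a \emph{Coxeter element} if each orbit contributes exactly one letter. It is \emph{elliptic} if $w\sigma$ has no non-zero fixed vector in $V$, and \emph{minimal elliptic} if moreover it has minimal length in its $\sigma$-conjugacy class. Elliptic elements have full support, and Coxeter elements are minimal elliptic. We fix $w$ and a lift $\dw\in N(\bK)$, and put
\[
F=\mathrm{Ad}(\dw)\circ\sigma,\qquad T_w(K)=T(\bK)^F,\qquad \Phi_w=\Phi^+\cap w\Phi^-,\qquad U_w=U_{\Phi_w}.
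\]
We also write $F$ for the action of $\dw\sigma$ on $\cA$, $V$ and $\Phi$.

Fix $b\in G(\bK)$, with $\sigma$-conjugacy class $[b]$ and $\sigma$-centralizer $J_b(K)$. A basic class is determined by its Kottwitz invariant $\kappa$, and every class contains a basic element of a standard Levi subgroup over $K$ (\cite{Kot85}, \cite{Kot14}). Every class is open in the $\varpi$-adic topology, by \cite[Theorem A.1]{He16}. Let $\nu_b^*\in V$ be the dominant conjugate of the negative of the Newton point of $b$. It vanishes exactly when $b$ is basic. If $\vec d$ denotes the distance on the building with values in the dominant cone, then for every point $y$ of the building
\begin{equation}\label{eq:newton}
\nu_b^*=\lim_{j\to\infty}\tfrac1j\,\vec d\,(y,(b\sigma)^jy).
\end{equation}
Indeed, the right side depends neither on $y$ nor on the representative of $[b]$. We may take $b\in N(\bK)$, and then a power of $b\sigma$ acts on $\cA$ as a translation.

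\subsection{Semi-infinite and affine Deligne--Lusztig varieties}
All functors are defined on perfect $\kk$-algebras $R$. Schemes over $\kk$, including $\Ga$ and $\A^d$, are perfect, and ``of finite type'' is meant up to perfection. For an affine $\bK$-variety $Z$ put $LZ(R)=Z(\mathbb W(R)[1/\varpi])$, where $\mathbb W(R)$ is $R[[\varpi]]$ or the ring of ramified Witt vectors. The semi-infinite Deligne--Lusztig variety is the functor
\[
\dX_{\dw}(b)(R)=\{g\in LG(R)/LU(R)\mid g^{-1}b\sigma(g)\in LU(R)\,\dw\,LU(R)\}.
\]
Since $U$-torsors on affine schemes are trivial, this is the sheaf defined in \cite{Iva23a} when $G$ is unramified. Its $\kk$-points form the set denoted $X^{(U)}_w(b)$ in \cite{Tak23}.

For $y\in\cA$ and real $m\ge0$, we regard the Moy--Prasad group $G_{y,m+}$ as a connected pro-unipotent subgroup scheme of $LG$. If $T$ is wildly ramified, we use Yu's minimal congruent filtration $T_{m+}$ on it (\cite{Yu15}, \cite{KP23}). Let $T_0$ be the parahoric subgroup of $T$. Fix a $\sigma$-fixed point $z$ in an alcove of $\cA$ and put
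\[
\dot I^m=G_{z,m+},\qquad I^m=T_0\dot I^m\qquad(m\in\Z_{\ge0}).
\]
For $x\in G(\bK)$, the affine Deligne--Lusztig varieties of level $m$ are the locally closed subfunctors
\begin{align*}
\dX^m_x(b)&=\{g\in LG/\dot I^m\mid g^{-1}b\sigma(g)\in\dot I^mx\dot I^m\},\\
X^m_x(b)&=\{g\in LG/I^m\mid g^{-1}b\sigma(g)\in I^mxI^m\}.
\end{align*}
They are separated schemes locally of finite type, and each is covered by the $J_b(K)$-translates of a quasi-compact subset. At Iwahori level this is proved in \cite{HV20}. The general case follows because $LG/\dot I^m\to LG/I^0$ and $LG/I^m\to LG/I^0$ are of finite type.

\subsection{Comparison theorem}
Let $w$ be minimal elliptic. For $\mu\in X_*(S)$ and $r\in\Z_{\ge0}$ put
\[
\lambda=\sigma\mu-w^{-1}\mu,\qquad w_r=\varpi^{r\mu}\dw\,\sigma(\varpi^{-r\mu})=\dw\varpi^{-r\lambda},\qquad \lambda_r=z-w_r^{-1}z\in V,
\]
so that $\lambda_r=\lambda_0+r\lambda$. We assume that
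\begin{equation}\label{eq:hyp}
\lambda_r\text{ is dominant for all large }r,\quad\text{and}\quad\beta(\mu)>0\text{ for all }\beta\in\Phi_w .
\end{equation}
This holds whenever $\lambda$ is regular dominant (Lemma \ref{lem:positive}), and such $\mu$ exist because $w$ is elliptic. Note that \eqref{eq:hyp} makes $\lambda$ dominant.

Suppose that $w=s_1\cdots s_n$ is a Coxeter element, and let $\alpha_i$ be the simple root of $s_i$. The non-divisible roots in $\Phi_w$ are $\beta_i=s_1\cdots s_{i-1}\alpha_i$. Let $\omega_i$ be the $\sigma$-invariant linear form on $V$ with $\omega_i(\alpha_j^\vee)=\delta_{ij}$. Then $\omega_i-F\omega_i=\beta_i$, that is,
\begin{equation}\label{eq:beta}
\beta_i(v)=\omega_i(v-F^{-1}v)\qquad(v\in V).
\end{equation}
We order the set
\[
D=\{(r,m)\in\Z_{\ge0}^2\mid \lambda_r\text{ is dominant and }\omega_i(\lambda_r-\nu_b^*)>m\text{ for all }i\}
\]
componentwise. We have $\omega_i(\lambda)=\beta_i(\mu)\ge1$. Hence $D$ contains some $(c,0)$ and is stable under adding $(1,0)$ and $(1,1)$. In particular the pairs with $r\ge m+c$ form a cofinal subset of $D$.

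A \emph{tower of torsors} is a composite of finitely many $\Ga$-torsors and torsors under finite groups.

\begin{theorem}\label{thm:main}
Let $w$ be minimal elliptic, let $b$ be arbitrary, and assume \eqref{eq:hyp}.
\begin{enumerate}
\item Suppose that $w$ is a Coxeter element. Then $\dX_{\dw}(b)$ is a scheme, and there are affine faithfully flat morphisms $\pi_{r,m}\colon\dX_{\dw}(b)\to\dX^m_{w_r}(b)$ for $(r,m)\in D$. For $(r,m)\le(r',m')$ in $D$ there is a unique morphism $\dX^{m'}_{w_{r'}}(b)\to\dX^m_{w_r}(b)$ compatible with them, and it is a tower of torsors. The $\pi_{r,m}$ induce an isomorphism
\[
\dX_{\dw}(b)\xrightarrow{\ \sim\ }\varprojlim_{(r,m)\in D}\dX^m_{w_r}(b).
\]
\item In general, for each $r$ with $\lambda_r$ dominant there are closed subschemes $Z_{r,m}\subset\dX^m_{w_{r+m}}(b)$, $m\ge0$, with $Z_{r,0}=\dX^0_{w_r}(b)$, and towers of torsors $Z_{r,m+1}\to Z_{r,m}$, such that
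\[
\dX_{\dw}(b)\simeq\varinjlim_r\ \varprojlim_m Z_{r,m}.
\]
The direct limit is taken along closed immersions.
\end{enumerate}
All these morphisms are $J_b(K)\times T_w(K)$-equivariant.
\end{theorem}

\begin{remark}\label{rem:gsp}
Let $G=\GSp_{2n}$, let $b$ be basic with $\kappa(b)=k\in\{0,1\}$, and let $\dw$ be the Coxeter lift used in \cite{Tak23}. Take $\mu=-(0,1,\dots,n-1,1,2,\dots,n)$ and $z=o-\epsilon\rho^\vee$, where $o$ is the standard hyperspecial vertex, $\rho^\vee$ is the half-sum of the positive coroots, and $\epsilon>0$ is small. Then $w_r$ and $\dot I^m$ are those of \cite{Tak23}. In the usual coordinates on $V=\mathbb R^n$,
\[
\lambda_r=(r+\tfrac k2)(1,\dots,1)-\epsilon(1,\dots,1,n),
\]
and $\omega_i$ is the sum of the first $i$ coordinates. So \eqref{eq:hyp} holds and $D=\{(r,m)\mid r+k\ge m+1\}$.
\end{remark}

\section{Proof of the comparison theorem}\label{sec:proof}

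In this section $w$ is minimal elliptic. Put $\cL(g)=g^{-1}b\sigma(g)\dw^{-1}$, so that $\cL(gh)=h^{-1}\cL(g)F(h)$. For a subgroup functor $H\subset LG$ define
\[
X(H)(R)=\{g\in LG(R)/H(R)\mid \cL(g)\in H(R)\,F(H(R))\}.
\]
Thus $X(LU)=\dX_{\dw}(b)$, and an inclusion $H'\subset H$ induces a map $X(H')\to X(H)$. The group $J_b(K)$ acts on the left. The group $T_w(K)$ acts trivially on $\cA$, since $w$ is elliptic. It therefore normalizes every $H$ used below and acts on the right. All our maps will be equivariant by construction.

\subsection{Removing one root}\label{ss:remove}
Let $\widetilde\Phi$ consist of the following affine functions on $\cA$. The \emph{real} roots are the affine roots $a$, with gradient $\dot a\in\Phi$, group $U_a\subset LU_{\dot a}$ and quotient $Q_a=U_a/U_{a+}U_{2a}\simeq\Ga$. For $t>0$ write $T_t=T_{(t-\epsilon)+}$ and $G_{y,t}=G_{y,(t-\epsilon)+}$, with $\epsilon>0$ small. The \emph{imaginary} roots are the constants $a=t>0$ with $T_t\ne T_{t+}$. For these we put $\dot a=0$, $U_a=T_t$ and $Q_a=T_t/T_{t+}$. In both cases $F(U_a)=U_{Fa}$, where $Fa=a\circ F^{-1}$.

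We use the following facts (\cite[\S6.4]{BT72}, \cite{Yu15}, \cite[\S\S7.3, 8.5, 13.2]{KP23}). The group $G_{y,0+}$ is the inverse limit of its quotients by the normal subgroups $G_{y,t+}$. As a scheme it is the product, in any order, of its intersections with $LT$ and with the $LU_\alpha$ for non-divisible $\alpha$. For $t>0$,
\begin{equation}\label{eq:MP}
G_{y,t}/G_{y,t+}=\bigoplus_{a(y)=t}Q_a,\quad\text{and this is central in }G_{y,0+}/G_{y,t+}.
\end{equation}

For a closed subgroup $H\subset G_{y,0+}$ put $\Psi(H)=\{a\in\widetilde\Phi\mid U_a\subset H\}$. We call $H$ \emph{standard} if, for each $t>0$, the image of $H\cap G_{y,t}$ in \eqref{eq:MP} is the sum of the $Q_a$ with $a\in\Psi(H)$. By successive approximation, this means that $H$ is the product in any order of groups $H_\alpha$, where $\alpha$ is $0$ or a non-divisible root and $H_\alpha$ is generated by the $U_a$ with $a\in\Psi(H)$ and $\dot a\in\{\alpha,2\alpha\}$. So the notion does not depend on $y$, and $H$ is determined by $\Psi(H)$. Standard subgroups have the following properties.

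\begin{enumerate}
\item[(S1)] If $H,H'$ are standard, so are $F(H)$, $H\cap H'$ and $H\cap LU_w$. Their root sets are $F\Psi(H)$, $\Psi(H)\cap\Psi(H')$ and $\{a\in\Psi(H)\mid\dot a\in\Phi_w\}$. For the intersections, compare coordinates in the big cell.
\item[(S2)] For $t>0$ and $E\subset\{a\mid a(y)=t\}$, let $G_{y,t,E}\subset G_{y,t}$ be the preimage of $\bigoplus_{a\in E}Q_a$. If $H\subset G_{y,0+}$ is standard, then by \eqref{eq:MP} so is $HG_{y,t,E}$. Its root set is $\Psi(H)\cup E\cup\{a\mid a(y)>t\}$.
\item[(S3)] If $H_0\supset H_1\supset\cdots$ are standard, then $H=\bigcap H_i$ is standard, and every decreasing sequence of cosets $g_iH_i(R)$ has non-empty intersection. Indeed, let $H_0\subset G_{y,0+}$. For each $t$ only finitely many $a$ satisfy $0<a(y)\le t$, so $H_i\subset G_{y,t+}H$ for large $i$. Hence the $g_i$ can be chosen to converge.
\end{enumerate}

Standard subgroups are connected and pro-unipotent, so their torsors over affine schemes are trivial. Apply this to $J$ and $J\cap F(J)$, where $J=G_{z+r\mu,m+}=\varpi^{-r\mu}\dot I^m\varpi^{r\mu}$. We find that $g\mapsto g\varpi^{-r\mu}$ gives an isomorphism
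\begin{equation}\label{eq:adlv}
X(G_{z+r\mu,m+})\simeq\dX^m_{w_r}(b).
\end{equation}

We also use the groups $H=LU_\Gamma$. For these we put $\Psi(H)=\Gamma$, and for $a\in\Gamma$ we read $\dot a$, $U_a$, $Q_a$ as $a$, $LU_a$, $L(U_a/U_{2a})$.

\begin{definition}
On the real roots, and likewise on $\Phi$, draw arrows
\[
Fa\to a\quad\text{if }\dot a\in\Phi^+,\qquad\qquad a\to Fa\quad\text{if }\dot a\in\Phi^- .
\]
A set of roots is \emph{monotone} if it contains the head of every arrow whose tail it contains. A group $H$ of either kind is monotone if $\Psi(H)$ is.
\end{definition}

Each real root $a$ is joined to $Fa$ and to $F^{-1}a$. It is a sink if and only if $\dot a\in\Phi_w$, and a source if and only if $\dot a\in-\Phi_w$. Imaginary roots carry no arrows and count as neither. Each $F$-orbit in $\Phi$ sums to zero, so it contains roots of both signs. Hence $Fa\ne a$ for real $a$, and there is no directed cycle. Unions and intersections of monotone sets are monotone, and so is any set of sinks.

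We say that $H'$ is obtained from $H$ by \emph{removing} $a$ if both are monotone groups of the same kind, $\Psi(H)=\Psi(H')\sqcup\{a\}$, the group $H'$ is normal in $H$, and $U_a\to H/H'$ identifies $H/H'$ with $Q_a$.

\begin{lemma}\label{lem:remove}
In this situation $X(H')\to X(H)$ is
\begin{enumerate}
\item a closed immersion if $a$ is a sink;
\item a $Q_a$-torsor if $a$ is a source;
\item a torsor under the finite group $Q_a^F$ if $a$ is imaginary;
\item an isomorphism otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=Q_a$, and $h\mapsto\bar h$ for the projection $H\to Q$. Let $\Delta\subset Q\times Q$ be the image of $H\cap F(H)$ under $d\mapsto(\bar d,\ov{F^{-1}(d)})$. Take an $R$-point $gH$ of $X(H)$ and write $\cL(g)=h_1F(h_2)$. For $h\in H$, the factorizations of $\cL(gh)$ in $H\cdot F(H)$ are
\[
(h^{-1}h_1d)\cdot F\bigl(F^{-1}(d)^{-1}h_2h\bigr),\qquad d\in H\cap F(H).
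\]
So the fiber over $gH$ is, functorially in $R$,
\begin{equation}\label{eq:fiber}
\{q\in Q\mid(\bar h_1^{-1}q,\ \bar h_2q)\in\Delta\}.
\end{equation}

Suppose that $a$ is not imaginary. If $F^{-1}a\in\Psi(H)$, then $U_a\subset H\cap F(H')$, so $Q\times1\subset\Delta$. If $F^{-1}a\notin\Psi(H)$, then $H\cap F(H)\subset H'$, so $\Delta\subset1\times Q$. In the same way, $1\times Q\subset\Delta$ if $Fa\in\Psi(H)$, and $\Delta\subset Q\times1$ if not. Since $\Psi(H)$ and $\Psi(H')$ are both monotone, a neighbor of $a$ lies in $\Psi(H)$ exactly when the arrow joining them starts at $a$.

For a sink we get $\Delta=1$, and \eqref{eq:fiber} is the closed subscheme $\bar h_2\bar h_1=1$ of $\operatorname{Spec}R$. For a source we get $\Delta=Q\times Q$, and \eqref{eq:fiber} is all of $Q$. In case (4), $\Delta$ is $Q\times1$ or $1\times Q$, and \eqref{eq:fiber} is a single point.

If $a$ is imaginary, then $H\cap F(H)=U_a\,(H'\cap F(H'))$ by (S1), so $\Delta$ is the graph of $F^{-1}$. Then \eqref{eq:fiber} is given by $qF(q)^{-1}=\bar h_1F(\bar h_2)$, and (3) follows from Lang's theorem.
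\end{proof}

\subsection{The semi-infinite case}
For $v\in V$ put $\Gamma(v)=\{\alpha\in\Phi\mid\alpha(v)>0\}$. For $s\ge0$ we have
\begin{equation}\label{eq:rec}
\alpha(v)-s\,(F\alpha)(v)=\alpha(v-sF^{-1}v).
\end{equation}
It follows that $\Gamma(v)$ is monotone whenever $v-sF^{-1}v$ is dominant.

\begin{lemma}\label{lem:positive}
Every monotone positive system $\Gamma$ contains $\Phi_w$. If $v-F^{-1}v$ is regular dominant, then $\beta(v)>0$ for all $\beta\in\Phi_w$.
\end{lemma}

\begin{proof}
We count non-divisible roots only. Write $\Gamma=x\Phi^+$ with $x\in W$. It contains no whole $F$-orbit, so it is a disjoint union of maximal strings $\alpha,F\alpha,\dots,F^j\alpha$. The number of strings is
\[
\#\{\alpha\in\Gamma\mid F^{-1}\alpha\notin\Gamma\}=\ell(x^{-1}w\sigma(x))\ge\ell(w).
\]
By following arrows we find a sink in each string. There are only $\ell(w)$ sinks, so all of them lie in $\Gamma$.

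The $v$ in the second assertion form an open cone. A root $\beta\in\Phi_w$ is positive at the regular points of this cone, by the first assertion. Being a non-zero linear form, it is positive on the whole open cone.
\end{proof}

Define $Y=\{g\in LG\mid\cL(g)\in LU_w\}$, and for standard $H$ define the closed subfunctor
\[
Y_H=\{g\in LG\mid\cL(g)\in H\cap LU_w\}\subset Y .
\]
Since $U_w\cap F(U_w)=1$, a factorization $\cL(g)=h_1F(h_2)$ with $h_1,h_2\in LU_w$ is unique, and $gh_2^{-1}$ is the only element of $g\,LU_w$ that lies in $Y$. Hence
\begin{equation}\label{eq:Y}
Y\simeq X(LU_w),\qquad Y_H\simeq X(H\cap LU_w).
\end{equation}

\begin{proposition}\label{prop:slice}
The natural map $Y\to\dX_{\dw}(b)$ is an isomorphism.
\end{proposition}

\begin{proof}
For regular dominant $v_0$ consider the path $v_s=(1-sF^{-1})^{-1}v_0$, $0\le s\le1$. It is defined because $F$ has finite order on $V$ and no eigenvalue $1$. It meets walls at finitely many times. The $v_0$ for which it meets a given subspace $E$ of codimension two lie in $\bigcup_s(1-sF^{-1})E$, a set of measure zero. So we may assume that the path meets one wall at a time and that $v_1$ is regular.

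We obtain positive systems $\Phi^+=\Gamma_0,\Gamma_1,\dots,\Gamma_k=\Gamma(v_1)$ belonging to successively adjacent chambers. They are monotone by \eqref{eq:rec}. By Lemma \ref{lem:positive} they contain all sinks, and therefore no source. One passes from $\Gamma_i$ to $\Gamma_i\cap\Gamma_{i\pm1}$ by removing a simple root $\alpha$ of $\Gamma_i$, and then $2\alpha$ if it is a root. The intermediate set is monotone, because no arrow joins a divisible root to a non-divisible one. The removed roots are neither sinks nor sources. By Lemma \ref{lem:remove}, the spaces $X(LU_{\Gamma_i})$ are all isomorphic, compatibly with the maps from $X(LU_w)$.

It remains to pass from $\Gamma_k$ to $\Phi_w$. List $\Gamma_k\setminus\Phi_w$ as $\gamma_1,\gamma_2,\dots$ in weakly increasing order of the value at $v_1$, and put $\Gamma^j=\Phi_w\cup\{\gamma_j,\gamma_{j+1},\dots\}$. The value at $v_1$ increases strictly along arrows, so $\Gamma^j$ is monotone. Consider a root which is a sum of two or more elements of $\Gamma^j$. It lies in $\Phi_w$ if all the summands do, and otherwise its value exceeds $\gamma_j(v_1)$. In both cases it lies in $\Gamma^{j+1}$. So $LU_{\Gamma^{j+1}}$ is obtained from $LU_{\Gamma^j}$ by removing $\gamma_j$, and Lemma \ref{lem:remove}(4) applies.
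\end{proof}

\subsection{The affine case}
For $\nu\in V$ let $y(\nu)$ be the unique point $y\in\cA$ with $y-F^{-1}y=\nu$. Let $\cC$ be the convex set of all $y(\nu)$ with $\nu$ dominant. We have
\begin{equation}\label{eq:yr}
z+r\mu=y(\sigma^{-1}\lambda_r).
\end{equation}
For $y\in\cC$ the value $a(y)$ is weakly increasing along arrows, because $a(y)-(Fa)(y)=\dot a(y-F^{-1}y)$. In particular $G_{y,m+}$ is monotone.

\begin{lemma}\label{lem:chain}
Let $y,y'\in\cC$ and $m,m'\ge0$. Let $A\subset G_{y,0+}\cap G_{y',0+}$ and $H\subset AG_{y,m+}$ be monotone standard subgroups. Then $H\cap AG_{y',m'+}$ is obtained from $H$ by finitely many removals.
\end{lemma}

\begin{proof}
A small increase of $m$ and $m'$ changes no group, so we assume that both are positive. For $0\le s\le1$ put
\[
(y_s,m_s)=(1-s)(y,m)+s(y',m'),\qquad H_s=H\cap AG_{y_s,m_s+}.
\]
Note that $y_s\in\cC$ and $A\subset G_{y_s,0+}$. For $a\in\Psi(H)\setminus\Psi(A)$, the function $a(y_s)-m_s$ is affine in $s$ and positive at $s=0$. For all but finitely many such $a$ it is also positive at $s=1$. So $H_s$ decreases, with finitely many jumps.

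At a jump $s$, list the roots with $a(y_s)=m_s$ as $a_1,\dots,a_k$, so that no arrow goes from a later one to an earlier one. Put $E_j=\{a_{j+1},\dots,a_k\}$. The groups $H\cap AG_{y_s,m_s,E_j}$ for $0\le j\le k$ lead from $H_{s-\epsilon}$ to $H_s$. They are standard by (S1) and (S2), and monotone by the choice of order. By \eqref{eq:MP}, each is normal in the preceding one, with quotient $Q_{a_j}$ or $1$.
\end{proof}

\begin{lemma}\label{lem:limit}
For standard subgroups $H_0\supset H_1\supset\cdots$ we have $X(\bigcap H_i)=\varprojlim X(H_i)$.
\end{lemma}

\begin{proof}
Put $H=\bigcap H_i$. By (S3), an $R$-point of the limit is represented by one element $g\in LG(R)$, which is unique modulo $H(R)$. The sets $\{h\in H_i(R)\mid h^{-1}\cL(g)\in F(H_i(R))\}$ form a decreasing sequence of cosets of the standard groups $H_i\cap F(H_i)$. By (S3) they have a common element. So $\cL(g)\in H(R)F(H(R))$.
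\end{proof}

\begin{proposition}\label{prop:cover}
Let $y\in\cC$, and let $H\subset G_{y,0+}$ be monotone and standard. Then $Y_H\to X(H)$ is the inverse limit of a sequence of towers of torsors. In particular it is affine and faithfully flat. It is an isomorphism if $\Psi(H)$ contains no source and no imaginary root.
\end{proposition}

\begin{proof}
Put $A=H\cap LU_w$ and $H_i=H\cap AG_{y,i+}$. Then $H_0=H$ and $\bigcap H_i=A$. By Lemma \ref{lem:chain}, $H_{i+1}$ is obtained from $H_i$ by removals. No sink is removed, since $\Psi(A)$ contains all sinks of $\Psi(H)$. Now apply Lemmas \ref{lem:remove} and \ref{lem:limit} and \eqref{eq:Y}.
\end{proof}

\begin{proposition}\label{prop:transition}
Let $y,y'\in\cC$ and $0\le m\le m'$, and suppose that $\beta(y'-y)\ge0$ for all $\beta\in\Phi_w$. Let $A$ be $1$ or $T_{0+}$, and put $J=AG_{y,m+}$ and $J'=AG_{y',m'+}$.
\begin{enumerate}
\item The map $X(J\cap J')\to X(J')$ is a closed immersion.
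\item Suppose that $Y_J=Y_{J'}=Y$. Then this map is an isomorphism, and $X(J\cap J')\to X(J)$ is a tower of torsors. The tower has one $Q_a$-torsor for each source $a$ in $\Psi(J)\setminus\Psi(J')$, and one $Q_a^F$-torsor for each imaginary root $a$ in that set.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chain}, $J\cap J'$ is obtained by removals both from $J$ and from $J'$. A root $a\in\Psi(J')\setminus\Psi(J)$ satisfies $a(y')>m'\ge m\ge a(y)$. Hence $\dot a(y'-y)>0$, so $a$ is neither imaginary nor a source. This gives (1).

In (2), every group $H$ in the two chains contains $J\cap J'$, so $Y_H=Y$. By Proposition \ref{prop:cover}, $Y\to X(H)$ is surjective. Hence every closed immersion that occurs in the two chains is surjective. Since perfect schemes are reduced, it is an isomorphism. The other steps are described by Lemma \ref{lem:remove}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
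Put $J_{r,m}=G_{z+r\mu,m+}$. Fix $(r,m)$ with $\lambda_r$ dominant, and write $y=z+r\mu$. By \eqref{eq:yr} the points $y+i\mu$, $i\ge0$, lie in $\cC$. The group $H_i=J_{r,m}\cap J_{r+i,m+i}$ has the root set
\[
\{a\mid a(y)>m,\ \ a(y)+i(\dot a(\mu)-1)>m\}.
\]
These sets decrease with $i$, and their intersection is $\{a\mid a(y)>m,\ \dot a(\mu)\ge1\}$. By \eqref{eq:hyp}, the intersection contains all sinks of $\Psi(J_{r,m})$, no source, and no imaginary root. So $X(H_{i+1})\to X(H_i)$ is a tower of torsors, by Lemmas \ref{lem:chain} and \ref{lem:remove}. Proposition \ref{prop:cover} and Lemma \ref{lem:limit} give
\begin{equation}\label{eq:limit}
Y_{J_{r,m}}\simeq X\Bigl(\bigcap_iH_i\Bigr)=\varprojlim_iX(J_{r,m}\cap J_{r+i,m+i}).
\end{equation}

Put $Z_{r,i}=X(J_{r,0}\cap J_{r+i,i})$. This is a closed subscheme of $\dX^i_{w_{r+i}}(b)$, by Proposition \ref{prop:transition}(1) and \eqref{eq:adlv}. By \eqref{eq:hyp}, the groups $J_{r,0}\cap LU_w$ increase with $r$ and exhaust $LU_w$. So $Y$ is the increasing union of its closed subfunctors $Y_{J_{r,0}}=\varprojlim_iZ_{r,i}$. We conclude by Proposition \ref{prop:slice}.
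\end{proof}

\subsection{The Coxeter case}
Let $w=s_1\cdots s_n$ be a Coxeter element, and put $y_b=y(\nu_b^*)$.

\begin{proposition}[cf.\ {\cite[Theorem 0.1]{Nie23}}]\label{prop:bound}
Let $u=u_1\cdots u_n$ with $u_i\in U_{\beta_i}(\bK)$. If $u\dw\in[b]$, then every $u_i$ fixes $y_b$.
\end{proposition}

\begin{proof}
We may assume $n\ge1$. By \eqref{eq:beta} there are $d_i\in\mathbb R\cup\{-\infty\}$ such that $u_i$ fixes $y(\nu)$ if and only if $\omega_i(\nu)\ge d_i$. Let $\nu$ be the shortest vector satisfying these $n$ inequalities, and put $y=y(\nu)$. We must show that $\nu=\nu_b^*$.

By minimality, $\nu$ is a non-negative combination of the vectors dual to those $\omega_i$ for which $\omega_i(\nu)=d_i$. So $\nu$ is dominant and $\sigma$-invariant. Moreover, if $\alpha_i(\nu)>0$, then $y$ lies on the wall bounding the half-apartment fixed by $u_i$.

Choose lifts with $\dw=\dot s_1\cdots\dot s_n$, and put $x_j=(\dot s_1\cdots\dot s_j)^{-1}y$. Then $u\dw=g_1\cdots g_n$ with $g_j=u_j'\dot s_j$, where $u_j'\in U_{\alpha_j}(\bK)$ is the conjugate of $u_j$ by $(\dot s_1\cdots\dot s_{j-1})^{-1}$. We have $g_jx_j=x_{j-1}$. Let $M$ be the Levi subgroup whose roots vanish on $\nu$, and put $U^\pm_\nu=U_{\Gamma(\pm\nu)}$. Let $G_j$ be the standard Levi subgroup over $\bK$ with simple roots $\alpha_1,\dots,\alpha_j$. We claim that
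\[
g_1\cdots g_j=p^-\,l\,p^+,\qquad p^-y=y,\quad lx_j=y,\quad p^+x_j=x_j,
\]
for some $p^\pm\in(U_\nu^\pm\cap G_j)(\bK)$ and $l\in(M\cap G_j)(\bK)$.

This is clear for $j=0$. Let $(p^-,l,p^+)$ be such a triple for $j-1$. If $\alpha_j(\nu)=0$, then $g_j\in M(\bK)$, and $(p^-,\,lg_j,\,g_j^{-1}p^+g_j)$ is a triple for $j$. If $\alpha_j(\nu)>0$, then $x_{j-1}$ lies on the wall of $u_j'$. By \cite[\S6.2]{BT72} we can write $u_j'=v^-\tilde s\,v$, where $\tilde s\in N(\bK)$ is the reflection in this wall and $v^-,v\in U_{-\alpha_j}(\bK)$ fix the wall. Thus $g_j=v^-\tau v^+$, where $\tau=\tilde s\dot s_j\in T(\bK)$ maps $x_j$ to $x_{j-1}$, and $v^+=\dot s_j^{-1}v\dot s_j\in U_{\alpha_j}(\bK)$ fixes $x_j$. The group $U_{-\alpha_j}$ commutes with $U\cap G_{j-1}$, hence with $p^+$. So $(p^-lv^-l^{-1},\,l\tau,\,\tau^{-1}p^+\tau v^+)$ is a triple for $j$. This proves the claim.

Take $j=n$, and note that $x_n=\sigma F^{-1}y=\sigma y-\nu$. The element $lp^+$ maps $x_n$ to $y$ and fixes the point at infinity in the direction $\nu$. So it maps $x_n+\nu$ to $y+\nu$. Similarly $p^-$ fixes $y-\nu$. For the isometry $\phi=u\dw\sigma$ of the building we obtain
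\[
\phi^{-1}y=F^{-1}y=p^-(y-\nu),\qquad y=p^-y,\qquad \phi y=p^-(y+\nu).
\]
Thus $y$ is the midpoint of $\phi^{-1}y$ and $\phi y$. Local geodesics in the building are geodesics, so the points $\phi^jy$ lie in order on a geodesic. Hence $\vec d\,(y,\phi^jy)=j\nu$ for $j\ge0$, and \eqref{eq:newton} gives $\nu=\nu_b^*$.
\end{proof}

\begin{corollary}\label{cor:large}
Let $y\in\cA$ and $m\ge0$ satisfy $\beta_i(y-y_b)>m$ for all $i$. Then $Y_H=Y$ for every standard $H\supset G_{y,m+}$.
\end{corollary}

\begin{proof}
An element of $U_{\beta_i}(\bK)$ that fixes $y_b$ lies in $G_{y,m+}$. So $Y_H(\kk)=Y(\kk)$ by Proposition \ref{prop:bound}. Now $Y_H$ is closed in $Y$, and $Y$ is the union of the reduced schemes $Y_{J_{r,0}}$ for large $r$. It therefore suffices to show that $\kk$-points are dense in $Y_{J_{r,0}}$. By Proposition \ref{prop:cover} and \eqref{eq:adlv}, this scheme is the limit of a sequence of schemes locally of finite type, along towers of torsors. The $\kk$-points are dense at each stage, and they lift to the limit.
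\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $(r,m)\in D$. By \eqref{eq:beta} and \eqref{eq:yr},
\begin{equation}\label{eq:range}
\beta_i(z+r\mu-y_b)=\omega_i(\lambda_r-\nu_b^*)>m .
\end{equation}
So $Y_{J_{r,m}}=Y$ by Corollary \ref{cor:large}. Define $\pi_{r,m}$ as the composite
\[
\dX_{\dw}(b)\simeq Y=Y_{J_{r,m}}\longrightarrow X(J_{r,m})\simeq\dX^m_{w_r}(b).
\]
It is affine and faithfully flat by Proposition \ref{prop:cover}. In particular $\dX_{\dw}(b)$ is a scheme. For $(r,m)\le(r',m')$, Proposition \ref{prop:transition}(2) gives a tower of torsors
\[
X(J_{r',m'})\simeq X(J_{r,m}\cap J_{r',m'})\longrightarrow X(J_{r,m})
\]
compatible with the maps from $Y$. It is the only compatible morphism, because $\pi_{r',m'}$ is an epimorphism. The pairs $(r+i,m+i)$, $i\ge0$, are cofinal in $D$, so \eqref{eq:limit} is the required isomorphism.
\end{proof}

\section{Description of the connected components}\label{sec:components}

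In this section $w$ is a Coxeter element, and we keep the notation of Section \ref{sec:proof}.

\subsection{The varieties $X^m_{w_r}(b)$}\label{ss:undotted}
Put $\ov T=T_0/T_{0+}$. Let $H$ be $J_{r,m}$ or $T_{0+}J_{r,m}$, and let $Q=T_0H/H$, which is $T_0/T_{m+}$ or $\ov T$. Coordinates in the big cell show that $T_0H\cap F(T_0H)=T_0(H\cap F(H))$. So the computation in case (3) of Lemma \ref{lem:remove} applies \'etale locally to the pair $H\subset T_0H$. It shows that $X(H)\to X^m_{w_r}(b)$ is a torsor under the finite group $Q^F$.

\begin{proposition}\label{prop:undotted}
For any $b$, the transition maps of Theorem \ref{thm:main}(1) descend to maps $X^{m'}_{w_{r'}}(b)\to X^m_{w_r}(b)$, each of which is a composite of torsors under line bundles. The scheme $\dX_{\dw}(b)$ is a pro-\'etale $T_0^F$-torsor over the scheme $\varprojlim_DX^m_{w_r}(b)$.
\end{proposition}

\begin{proof}
The maps descend because they are $T_0^F$-equivariant. To describe them, apply Proposition \ref{prop:transition}(2) with $A=T_{0+}$. No imaginary root is removed, so $X(T_{0+}J_{r',m'})\to X(T_{0+}J_{r,m})$ is a composite of $Q_a$-torsors with $a$ real. These are $\ov T^F$-equivariant, where $\ov T^F$ acts on $Q_a\simeq\Ga$ through a character. By descent along $X(T_{0+}J_{r,m})\to X^m_{w_r}(b)$, they become torsors under the line bundles attached to these characters. The last assertion follows by passing to the limit.
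\end{proof}

For unramified $G$, let $X_w(b)\subset L(G/B)$ be the $p$-adic Deligne--Lusztig space of \cite{Iva23a}. It parametrizes the Borel subgroups in relative position $w$ to their $b\sigma$-translate.

\begin{corollary}\label{cor:scheme}
If $G$ is unramified and $w$ is a Coxeter element, then $X_w(b)$ is a perfect scheme for every $b$.
\end{corollary}

\begin{proof}
We may assume that $G$ is adjoint. Then $F$ fixes no non-zero cocharacter of $T$, so $T_w(K)=T_0^F$. By \cite{Iva23a}, $X_w(b)$ is a disjoint union of open and closed subsheaves, each of which is the base of a pro-\'etale $T_w(K)$-torsor $\dX_{\dw}(b)$ for some lift $\dw$. By Proposition \ref{prop:undotted}, this base is the scheme $\varprojlim_DX^m_{w_r}(b)$.
\end{proof}

\subsection{Structure in the basic case}
Let $b$ be basic. The element $\dw$ is basic as well, since $F$ has a fixed point $x=y(0)$ in $\cA$. All our varieties are empty unless $\kappa(b)=\kappa(\dw)$, so we may assume that $b=\dw$. Then $J_b(K)=G(\bK)^F$ and $y_b=x$. Let $G_{x,0}$ be the parahoric subgroup at $x$, and let $\ov G$ be its reductive quotient, with Frobenius $F$ and maximal torus $\ov T$.

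\begin{theorem}\label{thm:product}
There is a Coxeter element $\ov w$ for $(\ov G,F)$, with classical Deligne--Lusztig variety $X_{\ov w}$, such that for all $(r,m)\in D$
\[
X^m_{w_r}(b)\simeq\coprod_{J_b(K)/G_{x,0}^F}X_{\ov w}\times\A^d .
\]
Here $d$ is the number of real roots $a$ with $\dot a\in-\Phi_w$, $a(x)>0$ and $a(z+r\mu)\le m$.
\end{theorem}

\begin{proof}
Choose a small regular $v\in V$ with $v-F^{-1}v$ regular dominant, and put $J=G_{x+v,0+}$. Then $J$ is the preimage in $G_{x,0}$ of the unipotent radical $\ov U$ of a Borel subgroup $\ov B\supset\ov T$ of $\ov G$. If $gJ\in X(J)$, then $gG_{x,0}$ is an $F$-fixed point of $LG/G_{x,0}$. By Lang's theorem, these fixed points form the discrete set $J_b(K)/G_{x,0}^F$. So $X(J)$ is a disjoint union, indexed by this set, of copies of
\[
\{g\ov U\in\ov G/\ov U\mid g^{-1}F(g)\in\ov U\,F(\ov U)\}.
\]
The quotient of this variety by $\ov T^F$ is $X_{\ov w}$, where $\ov w$ is the relative position of $\ov B$ and $F(\ov B)$.

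We check that $\ov w$ is a Coxeter element. Let $\Phi_x$ be the set of non-divisible roots that are constant on some wall through $x$. Up to positive multiples, $\Phi_x$ is the root system of $\ov G$, and $\Gamma(v)\cap\Phi_x$ is that of $\ov B$. Let $j$ be the number of $i$ with $\beta_i\in\Phi_x$. Counting strings as in Lemma \ref{lem:positive} gives $\ell(\ov w)\le j$. Delete these $j$ letters $s_i$ from $s_1\cdots s_n$, and call the result $w'$. Then $w'w^{-1}$ lies in the Weyl group of $\ov G$, and $w'\sigma$ fixes the $j$ corresponding forms $\omega_i$. On the orthogonal complement of $\Phi_x$, the map $w'\sigma$ agrees with $F$ and so has no fixed vector. Hence these forms lie in the span of $\Phi_x$, and the derived group of $\ov G$ has split rank at least $j$. On the other hand $\ov w$ is elliptic, so it has full support. As its length is at most the split rank, it is a Coxeter element.

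Put $J'=T_{0+}J_{r,m}$. By Lemma \ref{lem:positive}, \eqref{eq:range} and Corollary \ref{cor:large}, we have $Y_J=Y_{J'}=Y$. Since $v$ is small, Proposition \ref{prop:transition}(2) applies to $J$ and $J'$. There are $d$ sources and no imaginary roots in $\Psi(J)\setminus\Psi(J')$. As in Proposition \ref{prop:undotted}, the map $X^m_{w_r}(b)\to\coprod X_{\ov w}$ is therefore a composite of $d$ torsors under line bundles. These bundles are attached to characters of $\ov T^F$, which extend to $\ov T$. So they are pulled back from homogeneous line bundles on $\ov G/\ov B$.

By \cite[(2.5), (2.8), (4.8)]{Lus76}, the Coxeter variety $X_{\ov w}$ lies in an open Bruhat cell, and it is affine and irreducible. The first property makes all these line bundles trivial. Since $\Ga$-torsors over affine schemes are trivial, the theorem follows by induction along the tower.
\end{proof}

\begin{remark}
The same induction applies to the maps in Proposition \ref{prop:undotted}. So for basic $b$, and $G$ not a torus, each component of $\varprojlim_DX^m_{w_r}(b)$ is isomorphic to $X_{\ov w}\times\A^\infty$, where $\A^\infty=\varprojlim_d\A^d$. For unramified $G$ the components of $X_w(b)$ therefore have this form, as predicted by a conjecture in \cite[\S2.2]{Iva23b}.
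\end{remark}

\section{Necessity of the Coxeter condition}\label{sec:converse}

Now let $w\in W$ be arbitrary. We say that $\dX_{\dw}(b)$ is an \emph{affine Deligne--Lusztig variety at infinite level} if it is $J_b(K)$-equivariantly isomorphic, as a functor, to the limit of a directed inverse system of schemes of the form $\dX^m_x(b)$ or $X^m_x(b)$. Here $m$ and $x$ may vary freely, and the transition maps may be any $J_b(K)$-equivariant morphisms. Together with Theorem \ref{thm:main}, the next result proves Theorem \ref{thm:intro2}. It may be compared with the non-representability result of \cite{Iva23a} for elements that are not of minimal length.

\begin{theorem}\label{thm:converse}
Suppose that $\dX_{\dw}(b)(\kk)\neq\emptyset$, and that $b$ is basic or $w$ has full support. If $\dX_{\dw}(b)$ is an affine Deligne--Lusztig variety at infinite level, then $w$ is a Coxeter element.
\end{theorem}

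In this section we abbreviate $U(\bK)$ to $U$.

\subsection{Boundedness}

\begin{lemma}\label{lem:bounded}
Suppose that $\dX_{\dw}(b)$ is an affine Deligne--Lusztig variety at infinite level.
\begin{enumerate}
\item The stabilizer in $J_b(K)$ of each $\kk$-point is bounded.
\item For every sequence $h_n\in[b]\cap U\dw U$ there are $u_n\in U$ such that the sequence $u_n^{-1}h_n\sigma(u_n)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\dX_{\dw}(b)=\varprojlim X_i$, where we may assume that there is a least index $0$. Assertion (1) holds for $X_0$, and hence for the limit.

For (2), write $h_n=g_n^{-1}b\sigma(g_n)$, and let $x_{n,i}\in X_i(\kk)$ be the image of $g_nU$. A subset of $X_i(\kk)$ lies in a quasi-compact open subscheme exactly when it is represented by a bounded subset of $G(\bK)$. We then call it bounded. The transition maps $f_i\colon X_i\to X_0$ preserve boundedness. After multiplying each $g_n$ by an element of $J_b(K)$, we may assume that $(x_{n,0})_n$ is bounded. For any $i$ we can write $x_{n,i}=j_nx_n'$, with $j_n\in J_b(K)$ and $(x_n')_n$ bounded. Since $x_{n,0}=j_nf_i(x_n')$, the sequence $(j_n)_n$ is bounded. Hence so is $(x_{n,i})_n$.

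Let $R=\prod_n\kk$. Cover $(x_{n,i})_n$ by finitely many affine open subschemes, and partition the set of $n$ accordingly. This gives an $R$-point of $X_i$ with coordinates $x_{n,i}$, which is unique because $X_i$ is separated. These points are therefore compatible, and they define an $R$-point of $\dX_{\dw}(b)$. It is represented by an element of $G(\mathbb W(R)[1/\varpi])$. The coordinates of that element form a bounded sequence $g_nu_n$ with $u_n\in U$, and (2) follows.
\end{proof}

\subsection{An invariant function}
We shall contradict Lemma \ref{lem:bounded}(2) with a variant of the Moore determinant. Let $E$ be an irreducible representation of the adjoint group of $G$ over an algebraic closure of $\bK$. Let $l$ be its dimension, $\chi$ its highest weight, and $e$ a highest weight vector. Let $d_0$ be the order of $\sigma$ on $X_*(S)$, and let $d$ be $d_0$ times the length of the longest element of $W$. For $h\in G(\bK)$ put $h^{(j)}=h\sigma(h)\cdots\sigma^{j-1}(h)$ and
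\[
f_\chi(h)=\bigl|\det\bigl(e,\ h^{(d)}e,\ h^{(2d)}e,\ \dots,\ h^{((l-1)d)}e\bigr)\bigr| .
\]
This function is continuous, and bounded on bounded sets. We have $(g^{-1}h\sigma(g))^{(j)}=g^{-1}h^{(j)}\sigma^j(g)$, and $G$ acts on $E$ with determinant $1$. So for $u\in U$ and $\eta\in X_*(S)$,
\begin{equation}\label{eq:f}
f_\chi(u^{-1}h\sigma(u))=f_\chi(h),\qquad f_\chi(\varpi^{-\eta}h\,\sigma(\varpi^\eta))=|\varpi|^{\,l\chi(\eta)}f_\chi(h).
\end{equation}

\begin{lemma}\label{lem:generic}
Let $\dw',\dw''\in N(\bK)$ lift $w',w''\in W$. Suppose that each $\sigma$-orbit of simple reflections contributes a letter to $w'$ or to $w''$. Then the pairs $(h',h'')$ with $f_\chi(h'h'')\ne0$ are $\varpi$-adically dense in $U\dw'U\times U\dw''U$.
\end{lemma}

\begin{proof}
This product is the set of $\bK$-points of an affine space $Z$ over $\bK$. In the determinant, replace the conjugates $\sigma^j(h',h'')$ by independent variables. We get a polynomial on $Z\times\sigma(Z)\times\sigma^2(Z)\times\cdots$. The product of any $d$ consecutive factors maps dominantly to $G/B$, because each block of $d_0$ factors involves every simple reflection. Since the orbit of $e$ spans $E$, we can choose the variables one group of $d$ factors at a time so that the $l$ columns are independent. Thus the polynomial is non-zero.

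In coordinates, the tuples $(\zeta,\sigma\zeta,\sigma^2\zeta,\dots)$ with $\zeta\in Z(\bK)$ form a $K$-subspace. By the independence of automorphisms, it contains a $\bK$-basis of the whole space. Hence the tuples with $\zeta$ in a given non-empty open set are Zariski dense, and the polynomial cannot vanish on all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that $w$ is not a Coxeter element. There are three cases. In the last two we show that some $f_\chi$ is unbounded on $[b]\cap U\dw U$, which contradicts Lemma \ref{lem:bounded}(2) by \eqref{eq:f}.

\emph{Case 1: $w$ does not have full support.} Then $b$ is basic, and we may assume that $b\in U\dw U$. So $b$ lies in a proper standard parabolic subgroup $P$ over $K$. The Frobenius $\mathrm{Ad}(b)\circ\sigma$ of the inner form $J_b$ preserves $P$, so $P$ descends to a proper parabolic subgroup of $J_b$. The $K$-points of its unipotent radical form an unbounded group that fixes the point $1\cdot U$. This contradicts Lemma \ref{lem:bounded}(1).

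\emph{Case 2: $w$ has full support but is not elliptic.} There are $\eta\in X_*(S)$ and $\chi$ with $F\eta=\eta$ and $\chi(\eta)<0$. Since $[b]$ is open, Lemma \ref{lem:generic} with $\dw'=\dw$ and $\dw''=1$ gives $h\in[b]\cap U\dw U$ with $f_\chi(h)\neq0$. The elements $\varpi^{-n\eta}h\sigma(\varpi^{n\eta})$ lie in $[b]\cap U\dw U$, and $f_\chi$ is unbounded on them.

\emph{Case 3: $w$ is elliptic.} Let $w=s_1\cdots s_k$ be reduced, with simple roots $\alpha_i$. Put $\beta_i^\vee=s_1\cdots s_{i-1}\alpha_i^\vee$ and $\eta_i=(1-F)^{-1}\beta_i^\vee\in V$. Some $\sigma$-orbit $O$ of simple reflections contributes at least two letters. Let $\xi\in V$ be the vector on which the simple roots in $O$ are $1$ and the others are $0$. Then $(1-F)\xi=\xi-w\xi=\sum_{s_i\in O}\beta_i^\vee$, so $\xi=\sum_{s_i\in O}\eta_i$. Let $\chi$ be the sum of the positive absolute roots. As $\chi(\xi)>0$, there is an index $i_0$ with $s_{i_0}\in O$ and $\chi(\eta_{i_0})>0$.

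We may assume that $b$ is basic in a standard Levi subgroup $M$ over $K$. Choose $v_i\in U_{-\alpha_i}(\bK)\setminus\{1\}$, and let $\dot s_i$ be the element of $N(\bK)$ in $U_{\alpha_i}(\bK)v_iU_{\alpha_i}(\bK)$. Write $\dw=\tau\dot s_1\cdots\dot s_k$ with $\tau\in T(\bK)$.

We first arrange that $\kappa_M(\tau)=\kappa_M(b)$. The group $T(\bK)/T_0$ is the group of inertia coinvariants of $X_*(T)$. Let $\gamma_i$ be the image in it of an absolute simple coroot above $\alpha_i$. As $v_i$ varies, $\dot s_i$ runs through all reflections of the affine Weyl group above $s_i$, and these form a coset of $\Z\gamma_i$. So $\tau$ can be changed modulo $T_0$ by any element of
\[
\sum_i\Z\,s_1\cdots s_{i-1}\gamma_i=\sum_i\Z\gamma_i .
\]
Since $w$ has full support, this group surjects onto the kernel of the map $\pi_1(M)\to\pi_1(G)$ on Galois coinvariants. That kernel contains $\kappa_M(\tau)-\kappa_M(b)$, because $\kappa(\dw)=\kappa(b)$. So the required choice is possible.

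Choose a set $\Sigma$ of indices with $i_0\notin\Sigma$ such that $\prod_{i\in\Sigma}s_i$ is a Coxeter element for $M$. Then $\tau\prod_{i\in\Sigma}\dot s_i$ is basic in $M$ with invariant $\kappa_M(b)$, so it lies in $[b]$. For $i\in\Sigma$ put $h_i=\dot s_i$. For $i\notin\Sigma$ choose a positive integer $n_i$ with $n_i\eta_i\in X_*(S)$, and put
\[
h_i=\varpi^{-n_i\alpha_i^\vee}v_i\,\varpi^{n_i\alpha_i^\vee}\in U\varpi^{-2n_i\alpha_i^\vee}\dot s_iU .
\]
This tends to $1$ as $n_i\to\infty$. Put $h'=\tau h_1\cdots h_{i_0-1}$ and $h''=h_{i_0+1}\cdots h_k$. Since $[b]$ is open, we can fix the $n_i$ for $i\ne i_0$ so large that $h'h''\in[b]$. Every $\sigma$-orbit contributes a letter with index different from $i_0$. By Lemma \ref{lem:generic}, we can move $h'$ and $h''$ slightly within their double cosets under $U$ so that also $f_\chi(h'h'')\ne0$.

For large $n_{i_0}$, the element $h=h'h_{i_0}h''$ lies in $[b]$ and satisfies $f_\chi(h)=f_\chi(h'h'')$. As the expression for $w$ is reduced,
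\[
h\in U\varpi^{(1-F)\eta}\,\dw\,U,\qquad\text{where }\eta=-2\sum_{i\notin\Sigma}n_i\eta_i .
\]
Hence $\varpi^{-\eta}h\sigma(\varpi^\eta)\in[b]\cap U\dw U$. As $n_{i_0}\to\infty$ we have $\chi(\eta)\to-\infty$, so $f_\chi$ is unbounded on these elements by \eqref{eq:f}.
\end{proof}

\end{document}
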